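\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hq}{\mathbb H}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title[Metric characterizations of real C$^*$-algebras]{The Vidav--Palmer and Gelfand--Naimark theorems for real Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05, 46K05, 47A12; Secondary 46B04, 47L30, 17C65}
\keywords{Real C$^*$-algebra, real operator algebra, numerical range, JB-algebra, $M$-ideal}

\begin{abstract}
We prove real forms of the two classical metric characterizations of C$^*$-algebras. First, a unital real Banach algebra is a real C$^*$-algebra if and only if its skew-Hermitian elements have a linear complement on which $\|\cos h\|\le 1$. No involution is assumed. Second, we determine all real Banach $*$-algebras with $\|x^*x\|=\|x^*\|\|x\|$. Each is an extension of an algebra of quaternion valued functions by a real C$^*$-algebra, and is a real operator algebra. Thus the symmetry axiom in the real Gelfand--Naimark theorem is needed only to exclude two quotients, of dimensions $2$ and $4$.
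\end{abstract}

\maketitle

\section{Introduction}

In 1943 Gelfand and Naimark \cite{GN} characterized the norm closed selfadjoint algebras of operators on a complex Hilbert space. They suspected that two of their axioms were superfluous: the isometry of the involution, and the invertibility of $1+x^*x$ (`symmetry'). This proved correct, and the identity $\|x^*x\|=\|x^*\|\|x\|$ suffices \cite{GK,Vow}. Work of Vidav and Palmer \cite{Vid,P68} then removed the involution from the hypotheses as well. A unital complex Banach algebra is a C$^*$-algebra as soon as each element has the form $h+ih'$, where $\|e^{ith}\|=\|e^{ith'}\|=1$ for all real $t$. These two theorems are the model for the many later results in which a norm dictates an algebraic structure.

Over the real field both run into trouble. The algebra $\C$ with the identity involution satisfies the C$^*$-identity and is not symmetric. For this reason the real Gelfand--Naimark theorems of Arens and Kaplansky \cite{AK}, Ingelstam \cite{Ing}, Palmer \cite{P70}, Ono \cite{Ono} and Li \cite{Li} all retain some positivity or spectral axiom. As for the Vidav--Palmer theorem, multiplication by $i$ is what passes between generators of isometries and selfadjoint elements. In a real C$^*$-algebra there is no such passage, and either class may be very small while the other is large. Nor does a real Banach algebra have a preferred complexification norm in which to apply the complex theorem.

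Blecher, Neal, Peralta and Su \cite{BNPS} met the same shortage of Hermitian elements, and showed nevertheless that the geometry of a unital real operator algebra detects its approximately unital ideals. Here we ask when the norm of a real Banach algebra forces the whole C$^*$-structure. There are two answers.

The first is a real Vidav--Palmer theorem (Theorem \ref{VP}). Let $A$ be a unital real Banach algebra, and let $\fk$ consist of the $k\in A$ with $\|e^{tk}\|\le1$ for all real $t$. Then $A$ is a real C$^*$-algebra if and only if $A=\fh+\fk$ for a linear subspace $\fh$ on which $\|\cos h\|\le 1$. It is even enough that the elements of $\fh$ satisfy
\[
\|h^2\|=\|h\|^2\qquad\text{and}\qquad \max\|1\pm h\|=1+\|h\|.
\]
No relation between $\fh$ and the product is assumed beyond these norm conditions. The complex theorem is a special case.

The second answer (Theorem \ref{GN}) describes everything that the C$^*$-identity allows. Write $\Hq^\sharp$ for the quaternions with the involution that fixes $1,\mathbf j,\mathbf k$ and negates $\mathbf i$. The real Banach $*$-algebras with $\|x^*x\|=\|x^*\|\|x\|$ are, up to isometric $*$-isomorphism, exactly the closed $*$-subalgebras of the algebras
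\[
B(H)\oplus_\infty \ell_\infty(\Gamma,\Hq^\sharp).
\]
In particular the conjecture of Gelfand and Naimark holds for every real algebra with no closed ideal of codimension $2$ or $4$.

We know of no earlier version of either result. Besides the papers already named, the closest work seems to be the following. Chu \cite{Chu} and Tiersma \cite{Tie} characterize C$^*$-algebras, in the real case too, by the geometry or order of their positive cones. Kulkarni \cite{Kul} represents by quaternion valued functions the real $*$-algebras with the C$^*$-identity in which all elements are normal and selfadjoint elements have real spectrum. Abel and Jarosz \cite{AJ} obtain such a representation when $\|x^2\|=\|x\|^2$ for all $x$. For the complex theory and its nonassociative extensions see \cite{BD,CR,Rod}.

Section \ref{pre} collects three known facts in the forms that we need, with proofs. Section \ref{vp} contains the real Vidav--Palmer theorem and its first consequences. Section \ref{gn} treats the C$^*$-identity, and ends with an application to $M$-ideals. The last two sections are independent of each other. We use only the first properties of JB-algebras, as in \cite[Chapter 1]{AS}.

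Our conventions are these. Algebras are real and associative unless we say otherwise, and `unital' includes $\|1\|=1$. The spectrum $\Sp(x)$ and spectral radius $r(x)$ are computed in the complexification, with a unit adjoined if necessary. A \emph{real operator algebra} is a closed subalgebra of $B(H)$ for a real Hilbert space $H$, and a \emph{real C$^*$-algebra} is a Banach $*$-algebra isometrically $*$-isomorphic to a selfadjoint one. An element of a $*$-algebra is \emph{skew} if $x^*=-x$.

A \emph{state} of a unital Banach algebra $A$ is a real functional with $\|\varphi\|=\varphi(1)=1$. We write $\omega(x)$ for the largest value of a state at $x$, and put
\[
\fk=\fk(A)=\{k\in A:\varphi(k)=0\text{ for every state }\varphi\}.
\]
These are the \emph{skew-Hermitian} elements. The standard formula $\omega(x)=\sup_{t>0}t^{-1}\log\|e^{tx}\|$ shows that this agrees with the description of $\fk$ given above.

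\section{Preliminaries on real Banach algebras}\label{pre}

We shall twice use Bernstein's inequality: an entire function of exponential type at most $\sigma$ which is bounded by $1$ on $\R$ has $|F'(0)|\le\sigma$. Part (1) of the first lemma is the real form of a theorem of Sinclair (see \cite{BD}).

\begin{lemma}\label{skew}
Let $A$ be a unital Banach algebra and $k\in\fk$.
\begin{enumerate}[{\rm(1)}]
\item $\Sp(k)\subset i\R$ and $\|k\|=r(k)$.
\item $[k,\fk]\subset\fk$.
\item $\varphi(k^2)\le0$ for every state $\varphi$. If equality always holds then $k=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The spectrum is imaginary because $(e^{tk})$ is bounded. For $f$ in the dual ball, Bernstein's inequality applied to $t\mapsto f(e^{tk})$ gives $|f(k)|\le r(k)$. This proves (1). Conjugation by $e^{tk}$ is a unital isometry and so preserves $\fk$. Differentiating gives (2). For (3), expand $\varphi(e^{tk}+e^{-tk})\le2$ at $t=0$. If equality always holds then $k^2\in\fk$, so $\Sp(k^2)\subset i\R\cap(-\infty,0]$, and $k=0$ by (1).
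\end{proof}

The next lemma is the real case of the theory of Shirali--Ford and Pt\'ak (see \cite{BD,Li,P70}). The proof is an adaptation of theirs.

\begin{lemma}\label{ptak}
Let $B$ be a unital Banach algebra with a continuous involution. Suppose that selfadjoint elements have real spectrum and skew elements have imaginary spectrum. Then $B$ has a $*$-representation $\rho$ on a real Hilbert space with $\|\rho(x)\|^2=r(x^*x)$ for all $x$.
\end{lemma}

\begin{proof}
If $r(x^*x)<1$, the binomial series gives an invertible $w=w^*$ with $w^2=1-x^*x$. Then
\[
(1+x^*)(1-x)=w\big(1+w^{-1}(x^*-x)w^{-1}\big)w
\]
is invertible, and similarly so is $(1-x)(1+x^*)$. By scaling, $\lambda^2\le r(x^*x)$ for every $x$ and every real $\lambda\in\Sp(x)$.

For selfadjoint $a,b$ let $s(a,b)$ be the largest modulus of a real point of $\Sp(ab)\cup\{0\}$. Then $s(a,b)^2\le r(ba^2b)=s(a^2,b^2)$, and iteration gives $s(a,b)\le r(a)r(b)$. Write $u\ge0$ if $u=u^*$ and $\Sp(u)\subset[0,\infty)$. For $u,v\ge0$ put $a=(1+u)^{-1}u$ and $b=v(1+v)^{-1}$. Then $s(a,b)<1$, so $1+u+v=(1+u)(1-ab)(1+v)$ is invertible. By scaling, $u+v\ge0$. In particular $y^*y+yy^*=2h^2-2k^2\ge0$ if $y=h+k$ with $h$ selfadjoint and $k$ skew.

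Let $\delta\ge0$ be least such that $\Sp(x^*x)\subset[-\delta,1]$ whenever $r(x^*x)\le1$. Given $x$ with $r(x^*x)<1$, put $y=2x(1+x^*x)^{-1}$. Then
\[
\Sp(y^*y)=\{4\lambda(1+\lambda)^{-2}:\lambda\in\Sp(x^*x)\}\subset(-\infty,1].
\]
Hence $1+y^*y=(y^*y+yy^*)+(1-yy^*)\ge0$, and $r(y^*y)\le1$. So every negative $\lambda\in\Sp(x^*x)$ satisfies $4\lambda(1+\lambda)^{-2}\ge-\delta$, whence $\lambda\ge-\delta/4$. Thus $\delta\le\delta/4$, and $x^*x\ge0$ for all $x$.

The function $h\mapsto\max\Sp(h)$ is sublinear on the selfadjoint part. So for each $x$ there is a linear functional $\varphi$ dominated by it with $\varphi(x^*x)=r(x^*x)$. Extend $\varphi$ by zero on the skew elements. Then $\varphi(z^*y)$ is a semi-inner product and $\varphi(1)=1$. In the associated GNS representation each $z$ has norm at most $r(z^*z)^{1/2}$, since $t-z^*z$ is the square of a selfadjoint element for $t>r(z^*z)$. Take the direct sum of these representations.
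\end{proof}

The last preliminary is a form of Li's real Russo--Dye theorem \cite[Chapter 7]{Li}.

\begin{lemma}\label{RD}
Let $C$ be a unital real C$^*$-algebra with norm $|\cdot|$, and let $N$ be a continuous submultiplicative seminorm on $C$. If $N(h)\le|h|$ for selfadjoint $h$ and $N(e^k)\le1$ for skew $k$, then $N\le|\cdot|$.
\end{lemma}

\begin{proof}
Let $W$ be the weak$^*$ closure in $C^{**}$ of the closed convex set $\mathcal K=\{x:N(x)\le1,\ |x|\le1\}$. By separate weak$^*$ continuity, $W$ is closed under products. It contains the selfadjoint contractions of $C^{**}$. It also contains $e^k$ for skew $k\in C^{**}$, since $k$ is the strong limit of a bounded net of skew elements of $C$. A unitary $u\in C^{**}$ equals $(1-2p)e^k$, where $p$ is its spectral projection at $-1$ and $k$ is the principal logarithm of $u$ on the complementary part. Both lie in the real algebra $C^{**}$. So $u\in W$.

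Let $f\in C^*$ have norm $1$, and let $M$ be its supremum on the unitaries of $C^{**}$. Choose a unitary $u$ with $f(u)>M-\varepsilon^2$, and put $g=f(u\,\cdot)$. For a skew contraction $k$,
\[
M\ge g(e^{\varepsilon k})\ge M-2\varepsilon^2+\varepsilon g(k),
\]
so $g(k)\le2\varepsilon$. Also $g\le M$ on the selfadjoint unitaries, and hence on all selfadjoint contractions. Thus $1=\|g\|\le M+2\varepsilon$. It follows that $\sup_{\mathcal K}f=1$, and by Hahn--Banach $\mathcal K$ is the unit ball.
\end{proof}

\section{The real Vidav--Palmer theorem}\label{vp}

A bounded operator $T$ on a complete order unit space is an \emph{order derivation} if $e^{tT}$ is positive for all $t\in\R$. The notion goes back to Connes \cite{Con}; see also \cite{AS}. We call $T$ \emph{skew} if also $T1=0$, in which case each $e^{tT}$ is an isometry. The following facts are essentially known.

\begin{lemma}\label{od}
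For a bounded operator $T$ on a complete order unit space, the following are equivalent:
\begin{enumerate}[{\rm(1)}]
\item $T$ is an order derivation;
\item $\varphi(Tx)=0$ whenever $x\ge0$ and $\varphi$ is a state with $\varphi(x)=0$;
\item if $x\ge0$ is annihilated by some state, then there is a state $\varphi$ with $\varphi(x)=\varphi(Tx)=0$.
\end{enumerate}
The order derivations form a closed Lie algebra.
\end{lemma}

\begin{proof}
If (1) holds then $\varphi(e^{tT}x)$ has a minimum at $t=0$, which gives (2). Clearly (2) implies (3). Assume (3), and let $x$ have least value $m<0$ on the states. Applying (3) to $x-m1$ we find a state with $\varphi(x-sTx)=m(1-s\varphi(T1))$, which is negative if $|s|\|T\|<1$. So $(I-sT)^{-1}$ is positive for such $s$, and so is $e^{tT}=\lim_n(I-tT/n)^{-n}$. By (2) the order derivations form a closed linear space. If $S,T$ lie in it then so does $e^{tS}Te^{-tS}$, and hence so does $[S,T]$.
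\end{proof}

The next lemma will do the work that multiplication by $i$ does in the complex case. It is a Banach space form of the uniqueness of the Levi-Civita connection, and is akin to the use of Cartan's uniqueness theorem in \cite{KU}.

\begin{lemma}\label{rigid}
Let $X$ be a real Banach space and $Q:X\times X\to X$ a bounded symmetric bilinear map. If $e^{Q(x,\cdot)}$ is an isometry for every $x$, then $Q=0$.
\end{lemma}

\begin{proof}
Norm the complexification by $\|x+iy\|=\sup_{\|f\|\le1}|f(x)+if(y)|$, and extend $Q$ to it, with norm at most $C$ say. Comparing power series with those for $w'=Cw^2$, we see that the problem $w'=Q(w,w)$, $w(0)=z$, has a unique holomorphic solution on the disc of radius $(C\|z\|)^{-1}$. Fix $x\in X$. Let $w(\zeta)=\sum a_n\zeta^n$ be the solution with $w(0)=x$, and let $R$ be its radius of convergence. Note that $a_n\in X$ and $a_1=Q(x,x)$.

For real $\theta$, the function $u(t)=e^{i\theta}w(te^{i\theta})$ satisfies $u'=Q(u,u)$ on $[0,R)$. Write $u=p+iq$. Then $q'=2Q(p,q)$, so that
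\[
q(t+s)=e^{2sQ(p(t),\cdot)}q(t)+o(s).
\]
Thus $\|q\|$ has derivative zero, and
\[
\Big\|\sum_n a_nt^n\sin(n+1)\theta\Big\|=\|q(0)\|=|\sin\theta|\,\|x\|.
\]
By Parseval's identity, for $\|f\|\le1$,
\begin{equation}\label{pars}
\sum_n f(a_n)^2t^{2n}\le\|x\|^2\qquad(0\le t<R).
\end{equation}

Suppose that $R<\infty$. Then \eqref{pars} and the Cauchy--Schwarz inequality give $\|w(\zeta)\|\le\|x\|(1-|\zeta|^2/R^2)^{-1/2}$. So about each point of the circle $|\zeta|=R-\varepsilon$ the solution continues to a disc of radius $c\sqrt\varepsilon$, with $c>0$ independent of the point and of $\varepsilon$. These continuations are compatible, since two such discs that meet do so in a convex set meeting $\{|\zeta|<R\}$. For small $\varepsilon$ they extend $w$ to a larger disc, which is absurd. Hence $R=\infty$, and \eqref{pars} forces $Q(x,x)=a_1=0$.
\end{proof}

\begin{theorem}\label{VP}
For a unital real Banach algebra $A$ the following are equivalent:
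\begin{enumerate}[{\rm(1)}]
\item $A$ is a real C$^*$-algebra for some involution, with the given norm and product;
\item $A=\fh+\fk$ for a linear subspace $\fh$ with $\|\cos h\|\le1$ for all $h\in\fh$;
\item $A=\fh+\fk$ for a linear subspace $\fh$ whose elements have real spectrum and satisfy $\|h\|=r(h)$;
\item $A=\fh+\fk$ for a linear subspace $\fh$ whose elements satisfy
\[
\|h^2\|=\|h\|^2\qquad\text{and}\qquad\max\|1\pm h\|=1+\|h\|.
\]
\end{enumerate}
In this case $\fh$ is unique, and the involution is $(h+k)^*=h-k$.
\end{theorem}

\begin{proof}
For (1) $\Rightarrow$ (2) take the selfadjoint part. Assume (2). Since $\cos(th)$ is bounded, each $h\in\fh$ has real spectrum. If $1=h+k$ then $k$ has real spectrum too, so $k=0$ and $1\in\fh$. Therefore $\|\sin(th)\|=\|\cos(th-\pi/2)\|\le1$. Bernstein's inequality for $t\mapsto f(\sin(th))$ gives $\|h\|\le r(h)$, and (3) follows. Spectral mapping gives (3) $\Rightarrow$ (4). From now on assume (4).

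\smallskip
\emph{Step 1. The order.} The second condition in (4) says that $\|h\|=\max|\varphi(h)|$ over the states, as one sees by norming $1\pm h$. So $\fh\cap\fk=0$, the projection $E:A\to\fh$ along $\fk$ is contractive, and $\fh$ is closed. If $1=h+k$ then $1=\|h\|\ge r(1-k)=(1+\|k\|^2)^{1/2}$, so $1\in\fh$. Declare $h\ge0$ if all states are nonnegative at $h$. Then $\fh$ is a complete order unit space in the given norm. Since $\varphi=\varphi\circ E$ for states of $A$, we may identify these with the states of $\fh$.

\smallskip
\emph{Step 2. States are multiplicative where they are extremal.} We claim that for $y\in A$ the maps $h\mapsto E(hy)$ and $h\mapsto E(yh)$ are order derivations of $\fh$. By Lemma \ref{od}, this amounts to
\begin{equation}\label{eig}
h\ge0,\ \varphi(h)=0\quad\Longrightarrow\quad\varphi(hy)=\varphi(yh)=0 .
\end{equation}
By symmetry and Lemma \ref{od}(3), it suffices to find, for given $h\in\fh$, one state $f$ with $f(h)=\omega(h)$ and $f(hy)=f(h)f(y)$. We may assume that $\|y\|\le1$ and, after adding a scalar to $h$, that $h\ge2$.

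Let $x=h+tE(y)$ with $|t|<1$. Then $x\ge1$, so $\|x\|=\omega(x)=1+\|x-1\|$. Hence every functional of norm at most $1$ that takes the value $\|x\|$ at $x$ is a state. Choose $f$ of norm $1$ with $f(x^2)=\|x\|^2$, and put $g=f(x\,\cdot)/\|x\|$. Then $g(x)=\|x\|$, so $g$ is a state. As $g(1)=1$, we have $f(x)=\|x\|$, so $f$ is a state too. Both $f(y)$ and $g(y)$ are therefore subgradients at $t$ of the convex function $s\mapsto\omega(h+sE(y))$. If $t$ is a point of differentiability then $f(y)=g(y)$, that is, $f(xy)=f(x)f(y)$. Let $t\to0$ through such points and take a weak$^*$ cluster point of the states $f$. This proves the claim.

\smallskip
\emph{Step 3. $\fh$ is a JB-algebra.} Put $a\circ b=\frac12E(ab+ba)$ and $L_ab=a\circ b$. This product on $\fh$ is commutative with unit $1$, and each $L_a$ is an order derivation by Step 2. Hence $\delta_{c,d}=[L_c,L_d]$ is a skew order derivation. Fix $\delta=\delta_{c,d}$ and consider the symmetric map
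\[
Q(x,y)=\delta(x\circ y)-\delta x\circ y-x\circ\delta y .
\]
The operator $Q(x,\cdot)=[\delta,L_x]-L_{\delta x}$ is a skew order derivation. By Lemma \ref{rigid}, $\delta$ is a derivation of $(\fh,\circ)$.

Next let $J(a,b,c)=\delta_{a,b\circ c}+\delta_{b,c\circ a}+\delta_{c,a\circ b}$, again a skew order derivation. Expanding, and using only commutativity, we get
\[
J(a,b,c)d-J(a,b,d)c=\delta_{c,d}(a\circ b)-a\circ\delta_{c,d}b-b\circ\delta_{c,d}a=0 .
\]
So Lemma \ref{rigid} applies to $(c,d)\mapsto J(a,b,c)d$, and $J=0$. The case $a=b=c$ is the Jordan identity.

Let $m$ be the least value of a state at $a\circ a$, attained at $\varphi$. By \eqref{eig}, $\varphi((a\circ a)\circ y)=m\varphi(y)$ for $y\in\fh$. Jordan algebras are power associative, so $F(t)=\varphi(e^{tL_a}1)$ satisfies $F''=mF$. As $F\ge0$ and $F(0)=1$, we cannot have $m<0$. Thus $-1\le a\le1$ implies $0\le a\circ a\le1$. A complete order unit space with a unital Jordan product having this property is a JB-algebra in its order unit norm \cite[Theorem 1.11]{AS}.

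\smallskip
\emph{Step 4. A vanishing principle.} We now have a continuous functional calculus in $(\fh,\circ)$. A state $\varphi$ and an element $a\in\fh$ determine a probability measure $\mu$ on $\R$ by $\varphi(f(a))=\int f\,d\mu$. Say that $\varphi$ is \emph{definite} on $a$ if $\mu$ is a point mass. Applying \eqref{eig} to the positive and negative parts of $a-\varphi(a)$, we then have
\begin{equation}\label{def}
\varphi(ay)=\varphi(ya)=\varphi(a)\varphi(y)\qquad(y\in A).
\end{equation}

\emph{Let $\Theta:\fh\to\fk$ be continuous, and suppose that $\varphi(\Theta(a)^2)=0$ whenever $\varphi$ is definite on $a$. Then $\Theta=0$.}

To see this, fix $a$, an arbitrary state $\varphi$, and $\eta>0$. Choose $t_0<\dots<t_n$, with gaps less than $\eta$, which are not atoms of $\mu$ and satisfy $t_0<-\|a\|$ and $t_n>\|a\|$. Choose closed intervals $I_j\subset(t_{j-1},t_j)$ and continuous $g_j:\R\to[0,1]$ supported in $I_j$, so that $g_0=1-\sum_{j\ge1}g_j$ satisfies $\int g_0^2\,d\mu<2^{-n-1}\eta$. Let $f$ be continuous, constant on each $I_j$, and within $\eta$ of the identity on $[t_0,t_n]$. Put $b=f(a)$, so that $\|a-b\|\le\eta$.

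Recall that the operators $U_x=2L_x^2-L_{x\circ x}$ are positive and depend quadratically on $x$. Put $\varphi_j=\varphi\circ U_{g_j(a)}$. For $j\ge1$ this is a multiple of a state that is definite on $b$. So it annihilates the element $p=-E(\Theta(b)^2)$, which is positive by Lemma \ref{skew}(3). Now $\sum_{j\ge0}U_{g_j(a)}$ is the average of the $2^{n+1}$ positive operators $U_{\sum\pm g_j(a)}$, and one of these is the identity. Therefore
\[
\varphi(p)\le2^{n+1}\sum_{j\ge0}\varphi_j(p)=2^{n+1}\varphi_0(p)\le\eta\,\|\Theta(b)\|^2 .
\]
Letting $\eta\to0$ gives $\varphi(\Theta(a)^2)=0$. By Lemma \ref{skew}(3), $\Theta(a)=0$.

\smallskip
\emph{Step 5. Squares, and uniqueness.} Take $\Theta(a)=a^2-a\circ a$. A state definite on $a$ is definite on $a\circ a$, so \eqref{def} gives $\varphi(\Theta(a)y)=0$ for all $y$, and in particular for $y=\Theta(a)$. By Step 4, $a^2\in\fh$. Thus $\fh$ is a Jordan subalgebra of $A$. Commuting elements of $\fh$, together with $1$, therefore generate a closed subalgebra of $A$ that lies in $\fh$. It is an associative JB-algebra, and so is of the form $C(X,\R)$. In particular elements of $\fh$ have real spectrum and satisfy $\|h\|=r(h)$.

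Let $\fh'$ be another subspace as in (4), with projection $E'$, and take $\Theta(a)=E'a-a$. If $a\ge0$ and $\varphi(a)=0$, the same is true of $E'a$. So \eqref{eig}, for $\fh$ and for $\fh'$, gives $\varphi(\Theta(a)y)=0$ for all $y$. Since $\Theta$ is linear and $\Theta(1)=0$, this holds whenever $\varphi$ is definite on $a$. Hence $\Theta=0$, and $\fh'=\fh$. Taking $\fh'=e^{tk}\fh e^{-tk}$ with $k\in\fk$, and differentiating, we obtain
\begin{equation}\label{kh}
[\fk,\fh]\subset\fh .
\end{equation}

\smallskip
\emph{Step 6. The involution.} First note that if $a,c\in\fh$ commute, and every state definite on $a$ annihilates $c$, then $c=0$. Indeed the point evaluations of the algebra $C(X,\R)$ generated by $1,a,c$ extend to states of $A$ that are definite on $a$. Now let $a,b\in\fh$ and $k\in\fk$. We claim that
\begin{equation}\label{table}
[a,b]\in\fk,\qquad ak+ka\in\fk,\qquad k^2\in\fh .
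\end{equation}

Put $c=E([a,b])$. For $x\in\fh$ we have $[[a,b],x]=4\delta_{a,b}x\in\fh$, so $[c,\fh]\subset\fh$ by \eqref{kh}. For real $s$, then, $e^{sc}ae^{-sc}$ lies in $\fh$, and its norm equals its spectral radius, which is $\|a\|$. Also $e^{itc}=\cos tc+i\sin tc$ is bounded for real $t$. So the entire function $e^{\zeta c}ae^{-\zeta c}$ is bounded, and $[c,a]=0$. If $\varphi$ is definite on $a$ then $\varphi(c)=\varphi([a,b])=0$ by \eqref{def}. Hence $c=0$.

Next write $ak+ka=c+k'$ with $c\in\fh$ and $k'\in\fk$. Then $[a,c]+[a,k']=[a^2,k]$. The first term is in $\fk$ and the other two are in $\fh$, so $[a,c]=0$. If $\varphi$ is definite on $a$ then $\varphi(c)=2\varphi(a)\varphi(k)=0$. Hence $c=0$.

Finally write $k^2=c+k'$ in the same way. Then $[k,c]+[k,k']=0$, and the two terms lie in $\fh$ and $\fk$ respectively, so both vanish. Thus $k'=k^2-c$ is a difference of commuting elements with real spectrum. By Lemma \ref{skew}(1), $k'=0$. This proves \eqref{table}.

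Define $(h+k)^*=h-k$. By Step 5, \eqref{kh}, \eqref{table} and Lemma \ref{skew}(2), this map preserves Jordan products and reverses commutators. So it is a continuous algebra involution.

\smallskip
\emph{Step 7. The norm.} Lemma \ref{ptak} gives a C$^*$-seminorm $|x|=\|\rho(x)\|=r(x^*x)^{1/2}$. It agrees with $\|\cdot\|$ on $\fh$ and on $\fk$, so $\|x\|\le2|x|\le6\|x\|$. Thus $(A,|\cdot|)$ is a real C$^*$-algebra, and Lemma \ref{RD} gives $\|x\|\le|x|$. Conversely $|x|^2\le\|x^*\|\|x\|\le|x|\|x\|$. So the two norms coincide.
\end{proof}

The proof of the main theorem of \cite{BNPS} rests on the fact that $\varphi(z)=1$ forces $\varphi(z^2)=1$, where $z$ is the image of $1$ under an $M$-projection. Step 2 is a counterpart of that fact which needs no Hilbert space. Deducing the Jordan identity from order derivations, as in Step 3, is in the tradition of \cite{Con,AS}. The last part of Step 6 follows the classical proof that squares of Hermitian elements are Hermitian in Vidav's setting.

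\begin{corollary}[Vidav--Palmer]
Let $A$ be a unital complex Banach algebra, and $\fh$ its real subspace of Hermitian elements. If $A=\fh+i\fh$ then $A$ is a C$^*$-algebra.
\end{corollary}

\begin{proof}
Here $i\fh\subset\fk$, and $\cos h=\frac12(e^{ih}+e^{-ih})$ is a contraction for $h\in\fh$. The involution given by Theorem \ref{VP} is conjugate linear.
\end{proof}

\begin{corollary}\label{isom}
Let $T$ be a unital linear isometry from a real C$^*$-algebra onto a unital real Banach algebra $A$. If $\|T(h)^2\|=\|h\|^2$ for all selfadjoint $h$, then $A$ is a real C$^*$-algebra with involution $T(x)\mapsto T(x^*)$.
\end{corollary}

\begin{proof}
The space $\fk$ and the second condition in Theorem \ref{VP}(4) depend only on the norm and the unit.
\end{proof}

{\bf Remark.} Neither condition in Theorem \ref{VP}(4) can be omitted. The disc algebra satisfies the first with $\fh=A$. The algebra $\R1+\R\epsilon$, with $\epsilon^2=0$ and norm $|s|+|t|$, satisfies the second with $\fh=A$. It is unitally isometric to $\ell_\infty^2$, so the hypothesis on squares is needed in Corollary \ref{isom} too.

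\medskip

{\bf Remark.} Complex Hermitian elements automatically form a real subspace. In a real Banach algebra the elements with $\|\cos th\|\le1$ for all $t$ need not. If $u,v$ generate the Klein four group, then $1+u$ and $v$ have this property in the real $\ell_1$ group algebra, while $\|\cos\frac\pi4(1+u+v)\|=\sqrt2$. We do not know whether linearity of $\fh$ could nevertheless be dropped from Theorem \ref{VP}.

\section{The C$^*$-identity without symmetry}\label{gn}

Recall that $\Hq^\sharp$ denotes the quaternions with the involution $q^\sharp=\mathbf i^{-1}\bar q\,\mathbf i$. The modulus is multiplicative, so $|q^\sharp q|=|q|^2$ and $|q|=r(q)$. In particular every homomorphism $\pi$ from a Banach algebra into $\Hq$ satisfies $|\pi(x)|\le r(x)$. Call a $*$-homomorphism into $\Hq^\sharp$ \emph{anomalous} if it takes some selfadjoint element to a nonreal quaternion. Its range is then either $\Hq^\sharp$ or a copy of $\C$ with the identity involution.

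The main point is that nonreal spectrum can arise only in this way.

\begin{lemma}\label{key}
Let $B$ be a unital Banach algebra with a continuous involution, such that $\|x\|^2\le C\|x^*x\|$ for all $x$.
\begin{enumerate}[{\rm(1)}]
\item We have $\|h\|\le Cr(h)$ for selfadjoint $h$, and $\|e^k\|^2\le C$ for skew $k$.
\item If $h=h^*$ and $\lambda$ is a nonreal boundary point of $\Sp(h)$, then there is a unital $*$-homomorphism $\pi:B\to\Hq^\sharp$ with $\lambda\in\Sp(\pi(h))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), iterate $\|h\|^2\le C\|h^2\|$, and note that $(e^k)^*e^k=1$. It follows that skew elements have imaginary spectrum, and that $r(x^*x)=0$ only if $x=0$. All of this applies equally to an ultrapower $\mathcal B$ of $B$ over a free ultrafilter on $\mathbb N$.

For (2) we may assume that $\lambda=i$, after a real affine change of $h$. Put $b=1+h^2$. We first show that $b$ generates a proper ideal of $B$. Since $i$ is a boundary point of the spectrum, there are unit vectors $z_n$ in the complexification with $(h-i)z_n\to0$. Taking real or imaginary parts, we see that
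\[
\mathcal R=\{x\in\mathcal B:bx=0\}\ne\{0\}.
\]
Let $x\in\mathcal R$ and $y=xb$. Then $y^2=0$, so $yy^*+y^*y=-(y-y^*)^2$ has nonnegative spectrum. The product of $yy^*$ and $y^*y$ is zero in either order, so $\Sp(yy^*)\subset[0,\infty)$. Since $hx\in\mathcal R$, we have likewise $\Sp(hyy^*h)\subset[0,\infty)$. But apart from $0$, this last spectrum is that of $h^2yy^*=-yy^*$. Therefore $r(yy^*)=0$, and $y=0$.

Thus $bx=0$ implies $xb=0$, and the converse follows on taking adjoints. So $\mathcal R$ is a left ideal as well as a right ideal. The ideal of $B$ generated by $b$ therefore annihilates $\mathcal R$, and is proper.

Let $M$ be a maximal proper $*$-ideal containing $b$. It is closed, and $D=B/M$ has no nontrivial $*$-ideals. The image $j$ of $h$ is selfadjoint with $j^2=-1$. Let $K$ be the space of skew elements of $D$. These lift to skew elements of $B$, so their exponentials are uniformly bounded. We observe that
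\begin{equation}\label{liou}
z=z^*,\quad z^2=-1,\quad k\in K,\quad zk=kz\qquad\Longrightarrow\qquad k=0 .
\end{equation}
Indeed $zk$ is skew, and $z$ gives a complex structure on the closed algebra generated by $1,z,k$. For this structure $s+it\mapsto e^{sk}e^{tzk}$ is a bounded entire function, and so is constant.

Write $D=D_+\oplus D_-$, where $D_\pm=\{x:jx=\pm xj\}$. Both summands are $*$-invariant. By \eqref{liou}, $K\subset D_-$ and every element of $D_+$ is selfadjoint. Hence $D_+$ is commutative. If $x\in D_-$ is selfadjoint then $jx$ is skew, so $D_-=K+jK$. Let $Z$ be the selfadjoint part of the center of $D$. Each nonzero element of $Z$ generates a $*$-ideal and so is invertible. By the Gelfand--Mazur theorem, $Z$ is $\R$ or $\C$.

If $K=0$ then $D=Z=\R1+\R j$, and we send $j$ to $\mathbf j$. If $K\ne0$ then $Z=\R$ by \eqref{liou}. For $k,l\in K$ the product $kl$ lies in $D_+$, so $kl=(kl)^*=lk$. Thus $kl$ commutes with $K$ and with $D_+$, hence with $D$, and so $kl\in\R1$. If $k\ne0$ then $k^2<0$, since $e^{tk}$ is bounded. Normalize so that $k^2=-1$. Then $l=-k(kl)\in\R k$ for all $l\in K$. Therefore $D_-=\R k+\R jk$ and $D_+=D_-k=\R1+\R j$. So $k\mapsto\mathbf i$, $j\mapsto\mathbf j$ defines a $*$-isomorphism of $D$ onto $\Hq^\sharp$. In both cases $h$ is sent to $\mathbf j$, whose spectrum is $\{\pm i\}$.
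\end{proof}

The identity $\|x^*x\|=\|x\|^2$ forces $\|x^*\|=\|x\|$, so it is a special case of the hypothesis below. A supremum over the empty set is taken to be $0$.

\begin{theorem}\label{GN}
Let $A$ be a real Banach algebra with an involution such that $\|x^*x\|=\|x^*\|\|x\|$ for all $x$. Let $\Gamma$ be the set of anomalous $*$-homomorphisms of $A$, and let $I=\{x\in A:\pi(x)=0\text{ for all }\pi\in\Gamma\}$.
\begin{enumerate}[{\rm(1)}]
\item There is a $*$-representation $\rho$ of $A$ on a real Hilbert space $H$ with
\[
\|x\|=\max\Big\{\|\rho(x)\|,\ \sup_{\pi\in\Gamma}|\pi(x)|\Big\}\qquad(x\in A).
\]
Thus $A$ is isometrically a closed $*$-subalgebra of $B(H)\oplus_\infty\ell_\infty(\Gamma,\Hq^\sharp)$.
\item $I$ is the largest closed $*$-ideal of $A$ that is a real C$^*$-algebra.
\item The natural map $A/I\to\ell_\infty(\Gamma,\Hq^\sharp)$ is isometric.
\end{enumerate}
If we assume only that $\|x^*x\|\ge c\|x^*\|\|x\|$ for some $c>0$, then the same conclusions hold for the equivalent norm $r(x^*x)^{1/2}$.
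\end{theorem}

\begin{proof}
We begin with the weaker hypothesis. As in Lemma \ref{key}(1), $c\|h\|\le r(h)$ for selfadjoint $h$, so $r(x^*x)=0$ only if $x=0$. The radical of the complexification is invariant under conjugation, so it is spanned by its elements in $A$, and is therefore zero. By Johnson's uniqueness of norm theorem \cite{BD}, the involution is continuous. Hence $\|x^*x\|\ge c_1\|x\|^2$ and $\|x+x^*\|\le c_2\|x\|$ for some $c_1,c_2>0$.

Adjoin a unit to form $A^1$, with norm $\|x+t\|=\|x\|+|t|$. For $z=x+t$ we have $\|z^*z\|\ge t^2$ always, and $\|z^*z\|\ge\frac12c_1\|x\|^2+t^2$ if $2c_2|t|\le c_1\|x\|$. So Lemma \ref{key} applies to $A^1$.

For selfadjoint $h\in A$ put $m(h)=\sup_\Gamma|\pi(h)|$. A nonreal point of $\Sp(h)$ can be moved radially outward to a nonreal boundary point. So Lemma \ref{key}(2) gives
\begin{equation}\label{disc}
\Sp(h)\subset X:=\{z:|z|\le m(h)\}\cup[-r(h),r(h)].
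\end{equation}
The set $X$ has connected complement. Let $f:[0,\infty)\to\R$ be continuous and zero on $[0,m(h)]$. By Mergelyan's theorem, $f(|z|)$ is a uniform limit on $X$ of polynomials $p_n$. We may take these to have real coefficients and no constant term. The elements $p_n(h)$ are selfadjoint, so they converge by Lemma \ref{key}(1). Call the limit $e_f$. For $\pi\in\Gamma$ the spectrum of $\pi(h)$ lies in the disc in \eqref{disc}, so $\pi(e_f)=0$. Thus
\begin{equation}\label{ef}
e_f=e_f^*\in I,\qquad r(e_f)=\max_{z\in\Sp(h)}\big|f(|z|)\big| .
\end{equation}

By \eqref{disc}, selfadjoint elements of $I$ have real spectrum. A compact subset of a line does not separate the plane, so the spectra of selfadjoint and skew elements are unchanged on passing to the closed subalgebra $I+\R1$. Lemma \ref{ptak} now gives a $*$-representation $\rho$ of $I$ with $\|\rho(y)\|^2=r(y^*y)$, which we may take to be nondegenerate. Extend it to $A$ by $\rho(x)\rho(y)\xi=\rho(xy)\xi$. If $t>r(x^*x)$ then $t-x^*x=w^2$ for a selfadjoint $w\in A^1$, and
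\[
t\Big\|\sum\rho(y_i)\xi_i\Big\|^2-\Big\|\sum\rho(xy_i)\xi_i\Big\|^2=\Big\|\sum\rho(wy_i)\xi_i\Big\|^2\ge0 .
\]
So the extension is a well defined $*$-representation, with $\|\rho(x)\|^2\le r(x^*x)$.

Let $h=h^*\in A$, and suppose that $t=\max\{\|\rho(h)\|,m(h)\}<r(h)$. Take $f(s)=\max\{s-t,0\}$. Then $\rho(e_f)=\lim p_n(\rho(h))=0$, since the spectrum of $\rho(h)$ lies in $[-t,t]$. But by \eqref{ef}, $\|\rho(e_f)\|=r(e_f)=r(h)-t>0$. This contradiction, applied to $h=x^*x$, shows that
\begin{equation}\label{nu}
\nu(x):=\max\Big\{\|\rho(x)\|,\ \sup_\Gamma|\pi(x)|\Big\}=r(x^*x)^{1/2}.
\end{equation}
So $\nu$ is a norm equivalent to the given one, and (1) holds for $\nu$.

Clearly $(I,\nu)$ is a real C$^*$-algebra. Let $J$ be any closed $*$-ideal that is a real C$^*$-algebra, and let $\pi\in\Gamma$. Then $\pi(J)$ is an ideal in the division algebra $\pi(A)$. It is not all of $\pi(A)$, since selfadjoint elements of $J$ have real spectrum. So $J\subset I$, which is (2). For (3), let $h=x^*x$ and $t>m(h)$, and take $f(s)=\max\{1-t/s,0\}$, with $f(0)=0$. Then
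\[
\nu(x-xe_f)^2=r\big(h(1-e_f)^2\big)=\max_{z\in\Sp(h)}|z|\big(1-f(|z|)\big)^2\le t .
\]
So the quotient norm of $x$ is at most $m(h)^{1/2}=\sup_\Gamma|\pi(x)|$. The reverse inequality is clear.

It remains to show that $\nu=\|\cdot\|$ when $c=1$. Here we adapt the strategy of Glimm and Kadison \cite{GK}. We have $\|x^*\|\|x\|=r(x^*x)=\nu(x^*)\nu(x)$, so it is enough to prove that $\nu\le\|\cdot\|$. By \eqref{nu} this reduces to $\|\rho(x)\|\le\|x\|$, and we may assume that $I\ne0$.

In any Banach $*$-algebra satisfying our identity, a normal element $z$ has
\[
\|z^*\|\|z\|=r(z^*z)\le r(z^*)r(z)\le\|z^*\|r(z),
\]
so $\|z\|=r(z)$. Let $(e_\lambda)$ be an approximate identity of positive contractions for $(I,\nu)$. Form the ultrapower $\mathcal I$ of $I$ along an ultrafilter refining the order filter of this net. It inherits both norms and our identity, so the two norms agree on its normal elements. The element $e=(e_\lambda)\in\mathcal I$ satisfies $ey=y=ye$ for $y\in I$.

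Identify $I$ with $\rho(I)$, and let $C=I+\R1_H$, with operator norm $|\cdot|$. For $u\in C$ put
\[
N(u)=\sup\{\|uy\|:y\in I,\ \|y\|\le1\}.
\]
This is a continuous submultiplicative seminorm. If $u$ is normal then so is $ue=eu\in\mathcal I$. Hence $\|uy\|=\|(ue)y\|\le|u|\|y\|$, that is, $N(u)\le|u|$. By Lemma \ref{RD} the same holds for all $u\in C$. Since $\|e_\lambda\|\le1$, we get $\|y\|=\lim\|ye_\lambda\|\le\nu(y)$ for $y\in I$. As $\|y^*\|\|y\|=\nu(y^*)\nu(y)$, equality holds. Finally $\rho(e_\lambda)\to1_H$ strongly, so for $x\in A$,
\[
\|\rho(x)\|=\sup_\lambda\|\rho(xe_\lambda)\|=\sup_\lambda\|xe_\lambda\|\le\|x\|. \qedhere
\]
\end{proof}

Conversely, every closed $*$-subalgebra of $B(H)\oplus_\infty\ell_\infty(\Gamma,\Hq^\sharp)$ satisfies the C$^*$-identity. So Theorem \ref{GN}(1) describes the class exactly.

\begin{corollary}
Let $A$ be a real Banach $*$-algebra with $\|x^*x\|=\|x^*\|\|x\|$ for all $x$. Then the involution is isometric. Moreover $A$ is a real C$^*$-algebra if and only if no quotient of $A$ is $*$-isomorphic to $\Hq^\sharp$ or to $\C$ with the identity involution. This is automatic if $A$ has no closed ideal of codimension $2$ or $4$, for example if $A$ is topologically simple and infinite dimensional.
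\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{GN}(1). The condition on quotients says that $\Gamma$ is empty, that is, $I=A$.
\end{proof}

{\bf Remark.} The algebra $A$ need not be a C$^*$-algebra for any involution. Every uniform algebra, with the identity involution, satisfies the C$^*$-identity. Thus the right conclusion to draw from that identity over $\R$ is the following one.

\begin{corollary}
Every real Banach $*$-algebra $A$ with $\|x^*x\|=\|x^*\|\|x\|$ is isometrically isomorphic to a real operator algebra. If $A$ has a contractive approximate identity, then its $M$-ideals are exactly the closed ideals having one. In particular the ideal $I$ of Theorem {\rm\ref{GN}} is then an $M$-ideal.
\end{corollary}

\begin{proof}
With the usual conjugation in place of $\sharp$, the algebra $\ell_\infty(\Gamma,\Hq)$ is a real C$^*$-algebra. So the first assertion follows from Theorem \ref{GN}(1). The second is then \cite[Theorem 3.2]{BNPS}, which states that the $M$-ideals of an approximately unital real operator algebra are its approximately unital closed ideals.
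\end{proof}

\end{document}
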